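\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[One dispersion curve determines a layered half space]{One Rayleigh dispersion curve determines\\ a layered elastic half space}
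\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inverse problem for the Rayleigh system in an isotropic half space containing finitely many smoothly graded layers. Under an explicit open and dense condition on the wave speeds, we prove that an arbitrarily short piece of one dispersion curve, guided or leaky, determines the interfaces and, up to a common constant factor, the density and both Lam\'e parameters, provided that the curve is not algebraic. This proviso holds generically for the fundamental mode, and for every dispersive mode of a stack of homogeneous layers with distinct speeds. The proof rests on the irreducibility of the dispersion relation in two complex variables. Furthermore, we show that a medium without interfaces is determined, up to the same factor, by its wavenumber resonances in any frequency band.
\end{abstract}

\maketitle

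\section{Introduction}

Rayleigh waves travel along the free surface of a stratified elastic half space at a speed that depends on frequency. The wavenumber $\xi$ of one mode, as a function of the frequency $\omega$, is called a dispersion curve. For more than sixty years \cite{DE}, seismologists have inverted such curves for the elastic parameters, often using only the fundamental mode in a limited band. It is natural to ask whether such data determine the medium, even in principle. A count of unknowns suggests that they do not: the data consist of one function on a short interval, and the medium of three functions of depth.

De Hoop and Iantchenko \cite{dHI} described guided and leaky modes together, as the zeros of the Rayleigh determinant $\Delta$ on a four-sheeted Riemann surface. They called these zeros wavenumber resonances. They conjectured that the full set of resonances, supplemented with the wavenumbers at which no mode conversion occurs, determines the boundary matrix, and thereby the wave speeds. We show that, once the frequency is allowed to vary, a single resonance is in general enough.

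We regard $\Delta$ as an entire function of the two quasimomenta. At high frequency it is close to an exponential sum in two variables, whose zero set is irreducible because the free surface couples \textit{P} and \textit{S} waves. It follows that one mode continues analytically into all the others, up to complex conjugation and apart from an algebraic set. Hence one curve determines $\Delta$ up to a rational factor. We eliminate this factor using the conjugation identities between the sheets and the conservation of energy, and then recover the medium by layer stripping from below.

The media that we call admissible (Definition~\ref{d-adm}) consist of finitely many layers, with arbitrary smooth profiles of $\lambda$, $\mu$ and $\rho$, on a homogeneous lower half space. We require only that the four wave speeds meeting at each interface be distinct, and that the maximal speeds of the layers be distinct. We obtain the following main results. First, two admissible media which share a piece of one non-algebraic dispersion curve satisfy
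\begin{equation}\label{e-main}
(\wt\lambda,\wt\mu,\wt\rho)=c\,(\lambda,\mu,\rho)\quad\text{at all depths, for a constant }c>0
\end{equation}
(Theorem~\ref{t-main}). The factor $c$ affects no dispersion curve and cannot be removed. The number of layers, their thicknesses, the lower half space and the label of the mode are all unknown. Second, algebraic curves are exceptional. They all lie on one algebraic curve depending on the medium (Theorem~\ref{t-irr}), and the fundamental mode of a generic medium is not among them. For homogeneous layers with distinct speeds they have constant phase velocity, so such a medium is determined by any piece of any dispersive mode (Proposition~\ref{p-alg}). Third, we treat $C^1$ media without interfaces, a class which contains that of \cite{dHI}. For these, \eqref{e-main} follows if all wavenumber resonances agree in some frequency band (Theorem~\ref{t-smooth}). The no-conversion wavenumbers are not needed.

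Concerning prior work, uniqueness from Love wave dispersion curves was studied by Gerver and Kazhdan \cite{GK}. De Hoop, Garnier, Iantchenko and Ricaud \cite{dHGIR} recovered parameters of homogeneous layers from the family of all Love modes, and proposed the corresponding problem for Rayleigh waves, with all Lam\'e parameters and densities as unknowns. De Hoop, Iantchenko, van der Hilst and Zhai \cite{dHIHZ} recovered the \textit{S}-wave speed from the semiclassical Rayleigh spectrum, for a known constant Poisson ratio. Beals, Henkin and Novikova \cite{BHN} studied the inverse problem with matrix-valued spectral data, and de Hoop and Iantchenko \cite{dHI2} recovered $\lambda$ and $\mu$, for known density, from the matrix Jost function at two frequencies. Recent uniqueness theorems for three-dimensional bodies, such as \cite{DDDZ}, use the whole displacement-to-traction map. In contrast, our data contain no amplitudes. Inverse resonance problems were solved for the Schr\"odinger operator by Zworski \cite{Z} and Korotyaev \cite{K}, and for Love waves by Sottile \cite{So1}, who also studied the direct problem for Rayleigh resonances \cite{So2}.

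The idea that different eigenvalues are branches of one analytic function is familiar from the quartic oscillator \cite{EG}; for the continuation of waveguide modes see \cite{SK}. We use the minors of propagator matrices as in \cite{GB}. Our intersection count is modeled on the formula for the mean number of common zeros of exponential sums \cite{Ka}. The last step is a variant of elastic layer stripping \cite{YL,SS}.

\section{Rayleigh system}

We let $z\ge0$ denote depth. A medium is a triple $(\lambda,\mu,\rho)$ of bounded functions of $z$, equal to constants $(\lambda_0,\mu_0,\rho_0)$ for $z>H$, such that $\rho$, $\mu$ and $3\lambda+2\mu$ have positive lower bounds. We write $\sigma=\lambda+2\mu$, $c_P=\sqrt{\sigma/\rho}$ and $c_S=\sqrt{\mu/\rho}$, so that $c_P>c_S$.

\begin{definition}\label{d-adm}
A medium is \textit{admissible} if there are $0=z_0<\dots<z_n=H$, $n\ge1$, such that $\lambda,\mu,\rho$ are $C^\infty$ up to the boundary in each layer $(z_{j-1},z_j)$, and
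\begin{itemize}
\item[(A1)] for each $j\ge1$ the four numbers $c_P(z_j^\pm)$, $c_S(z_j^\pm)$ are distinct;
\item[(A2)] the suprema of $c_P$ and $c_S$ over the $n$ layers are $2n$ distinct numbers.
\end{itemize}
\end{definition}

For a single layer, (A2) is automatic. We write the horizontal and vertical displacements as $(\ii U,W)e^{\ii\xi x_1}$ and the tractions as $(\ii T,N)e^{\ii\xi x_1}$. The Rayleigh system for the continuous vector $y=(U,W,T,N)$ is
\begin{equation}\label{e-sys}
\begin{aligned}
U'&=-\xi W+T/\mu, & T'&=\bigl((\sigma-\lambda^2/\sigma)\xi^2-\rho\omega^2\bigr)U-\lambda\xi N/\sigma,\\
W'&=(\lambda\xi U+N)/\sigma,\quad & N'&=\xi T-\rho\omega^2W .
\end{aligned}
\end{equation}
It preserves the symplectic form $[y,\wt y]=U\wt T+W\wt N-T\wt U-N\wt W$. The solutions $Y_1,Y_2$ with $Y_1(0)=(1,0,0,0)$ and $Y_2(0)=(0,1,0,0)$ are traction free at the surface. They span a Lagrangian plane $L(z)$.

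\subsection*{Jost solutions and the Rayleigh determinant}

We put
\[
a^2=\xi^2-\omega^2/c_P^2,\qquad b^2=\xi^2-\omega^2/c_S^2,\qquad g=2\mu\xi^2-\rho\omega^2 .
\]
In a homogeneous material, \eqref{e-sys} has the solutions $e^{\pm az}e_P(\pm a)$ and $e^{\pm bz}e_S(\pm b)$, where
\[
e_P(a)=(\xi,\,a,\,2\mu\xi a,\,g),\qquad e_S(b)=(b,\,\xi,\,g,\,2\mu\xi b).
\]
These vectors satisfy $[e_P(\pm a),e_S(\pm b)]=0$ and
\begin{equation}\label{e-pair}
[e_P(a),e_P(-a)]=-2\rho\omega^2a,\qquad [e_S(b),e_S(-b)]=-2\rho\omega^2b .
\end{equation}
In the lower half space we write $\alpha,\beta$ for $a,b$. The quasimomenta of \cite{dHI} are $q_P=\ii\alpha$ and $q_S=\ii\beta$. Both $\omega^2$ and $\xi^2$ are linear forms in $\alpha^2,\beta^2$, and we set $\pi(\alpha,\beta)=(\omega^2,\xi^2)$.

The solution with value $e$ at $z=H$ has surface traction $B(e)=([Y_1(H),e],[Y_2(H),e])$. Using the waves of the lower half space, we define
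\begin{align*}
\Delta(\alpha,\beta)&=\det\bigl(B(e_P(-\alpha)),B(e_S(-\beta))\bigr),\\
\cS&=\alpha^{-1}\det\bigl(B(e_P(-\alpha)),B(e_P(\alpha))\bigr).
\end{align*}
Up to a nonvanishing factor, $\Delta$ is the Rayleigh determinant of \cite{dHI}. Its zeros at fixed $\omega$ are the \textit{wavenumber resonances}, and those with $\alpha,\beta>0$ are the guided modes. The conjugations between the sheets are $w_P(\alpha,\beta)=(-\alpha,\beta)$ and $w_S(\alpha,\beta)=(\alpha,-\beta)$. For $\eps\in\{\pm\}^2$ we write $\Delta_\eps=\Delta(\eps_1\alpha,\eps_2\beta)$.

\begin{definition}
A \textit{dispersion curve} is a real-analytic function $\xi:I\to\C$ on an open interval $I\subset(0,\infty)$ such that $\xi(\omega)$ is a wavenumber resonance, on some sheet, for each $\omega\in I$. It is \textit{algebraic} if its graph lies in the zero set of a nonzero polynomial.
\end{definition}

We denote the classical Rayleigh function by $R(a,b)=4\mu^2\xi^2ab-g^2$, and that of the lower half space by $R_0(\alpha,\beta)$.

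\begin{lemma}\label{l-basic}
The functions $\Delta$ and $\cS/\xi$ are entire in $(\alpha,\beta)$, of exponential type, and real on $\R^2$. The homogeneous terms of lowest degree of $\Delta$ and $\cS$ are $R_0$ and $-4\mu_0\xi g$. The pair $\Delta,\cS$ determines $L(H)$, and
\begin{equation}\label{e-conj}
\Delta_{++}\Delta_{--}-\Delta_{+-}\Delta_{-+}=-\alpha\beta\,\cS^2 .
\end{equation}
Moreover, $\Delta=d_1+\alpha d_2+\beta d_3+\alpha\beta d_4$, where the $d_j$ are entire in $(\omega^2,\xi^2)$ and have no common zero with $\omega\neq0$.
\end{lemma}

\begin{proof}
The symmetry $(\xi,U,T)\mapsto(-\xi,-U,-T)$ shows that $\Delta$ is even and $\cS$ is odd in $\xi$. With $k=|\omega|+|\xi|$, the system for $(U,W,T/k,N/k)$ has a matrix of size $O(k)$, so its propagator is $I+O(ke^{Ck})$. This gives the growth and the lowest terms.

Expanding $[Y_1,Y_2]=0$ by means of \eqref{e-pair}, we get $\det(B(e_S(-\beta)),B(e_S(\beta)))=-\beta\cS$. Thus $\Delta_\eps$, $\alpha\cS$ and $-\beta\cS$ are Pl\"ucker coordinates of $L(H)$, and \eqref{e-conj} is the Pl\"ucker relation (cf.~\cite{dHI}).

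Finally, write $e_P(\alpha)=e_P^0+\alpha e_P^1$ and $e_S(\beta)=e_S^0+\beta e_S^1$. For $\omega\ne0$ these four vectors form a basis, and the $d_j$ are the numbers $\pm\det(B(e_P^k),B(e_S^l))$. Suppose that they all vanish. Since $B$ has rank two, its kernel $L(H)$ is then spanned by $e_P^0,e_P^1$ or by $e_S^0,e_S^1$. Neither plane is Lagrangian.
\end{proof}

\subsection*{Lines of constant slowness}

For $0\le p<1/\sup c_P$ we put
\[
\xi=p\omega,\quad \eta_P=(c_P^{-2}-p^2)^{1/2},\quad \eta_S=(c_S^{-2}-p^2)^{1/2},\quad a=-\ii\omega\eta_P,\quad b=-\ii\omega\eta_S .
\]
As $\omega$ runs through $\C$, the point $(\alpha,\beta)$ describes a line $\ell_p$ through the origin. We write $\Delta_\eps(\omega,p)$ for the restrictions. They satisfy
\begin{equation}\label{e-sym}
\Delta_{-\eps}(\omega,p)=\Delta_\eps(-\omega,p),\qquad \Delta_\eps(-\bar\omega,p)=\overline{\Delta_\eps(\omega,p)} .
\end{equation}
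The scaled vector $\by=(U,W,T/\omega,N/\omega)$ solves $\by'=-\ii\omega\cA(z,p)\by$, where $\cA$ has the distinct eigenvalues $\pm\eta_P,\pm\eta_S$.

\begin{lemma}\label{l-energy}
We have $\Delta_{++}(\omega,p)\neq0$ for $\Im\omega\ge0$, $\omega\neq0$. For $\omega\in\ii\R_+$, every solution that is traction free at the surface satisfies $|\by(z')|\le C|\by(z)|$ for $z'\le z$, with $C$ independent of $\omega$.
\end{lemma}

\begin{proof}
By \eqref{e-sys}, the flux $\mathcal F=-\Im(\bar\omega(\bar UT+\bar WN))$ satisfies
\begin{multline*}
\mathcal F'=\Im\omega\,\Bigl(\mu^{-1}|T-\mu\xi W|^2+\sigma^{-1}|N+\lambda\xi U|^2\\
+|\omega|^2(\rho-\sigma p^2)|U|^2+|\omega|^2(\rho-\mu p^2)|W|^2\Bigr),
\end{multline*}
and the quadratic form is positive definite. A zero of $\Delta_{++}$ gives a nonzero solution with $\mathcal F(0)=0$ and $y(H)=k_1e_P(-\alpha)+k_2e_S(-\beta)$. If $\Im\omega>0$, this solution decays while $\mathcal F$ increases strictly, which is impossible. If $\omega$ is real, $\mathcal F$ is constant, while $\mathcal F(H)$ is a nonzero multiple of $\eta_P|k_1|^2+\eta_S|k_2|^2$ by \eqref{e-pair}. This is again impossible.

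For $\omega=\ii s$, $s>0$, the identity gives $s\int_0^z|\by|^2\le C|\by(z)|^2$. The last claim follows, because $|\by'|\le Cs|\by|$.
\end{proof}

\section{Interfaces and the Stoneley determinant}

We consider an interface satisfying (A1), and mark quantities on its lower side with a hat. We put $\kappa=2(\hat\mu-\mu)$ and
\[
E=\rho\omega^2+\kappa\xi^2,\quad \hat E=\hat\rho\omega^2-\kappa\xi^2,\quad G=\hat g-g,\quad
\Omega=E\hat E+\kappa\xi^2G=\rho\hat\rho\,\omega^4 .
\]
None of $E,\hat E,G$ vanishes identically, as $c_S$ jumps. The symplectic products of the pair $e_P(a),e_S(b)$ with the pair $\hat e_P(-\hat a),\hat e_S(-\hat b)$ form the matrix
\[
\begin{pmatrix}-(a\hat E+\hat aE)&\xi(G-\kappa a\hat b)\\ \xi(G-\kappa\hat ab)&-(b\hat E+\hat bE)\end{pmatrix}.
\]
Its determinant is the Stoneley determinant
\begin{equation}\label{e-St}
\Sigma(a,b;\hat a,\hat b)=ab\hat E^2+\hat a\hat bE^2-\xi^2(G^2+\kappa^2ab\hat a\hat b)+\Omega(a\hat b+\hat ab).
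\end{equation}
If we replace the upper pair by $e_P(a),e_P(-a)$, or the lower pair by $\hat e_P(-\hat a),\hat e_P(\hat a)$, the determinant becomes, respectively,
\begin{equation}\label{e-conv}
-2a\xi(\hat EG+\kappa E\hat a\hat b),\qquad -2\hat a\xi(EG+\kappa\hat Eab).
\end{equation}

In the rest of this section we set $\xi=1$ and regard all expressions as algebraic functions of $x=\omega^2/\xi^2$. The square roots of $1-x/c^2$ for distinct $c>0$ are independent: analytic continuation changes the sign of any one of them alone, and their products are linearly independent over $\C(x)$. In particular, no branch of \eqref{e-St} or \eqref{e-conv} vanishes identically.

For a function $D(a,b)$ we write $A_D=D(a,b)D(-a,-b)$ and $B_D=D(a,-b)D(-a,b)$. The first lemma says that an interface never couples the two wave types in the same way as a free surface.

\begin{lemma}\label{l-cross}
Let $R=R(a_*,b_*)$ be the Rayleigh function of any material. Then $A_RB_\Sigma-B_RA_\Sigma\not\equiv0$, for every choice of the signs of $\hat a,\hat b$.
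\end{lemma}

\begin{proof}
Otherwise $J=(A+B)/(A-B)$ is the same for $R$ and $\Sigma$. For $R$ it is a nonzero rational multiple of $a_*b_*$. With $s=\hat a\hat b$, formula \eqref{e-St} gives
\[
A_\Sigma-B_\Sigma=-4ab(\hat EG+\kappa Es)^2,\qquad A_\Sigma+B_\Sigma=2(n_0+n_1s),
\]
where $n_0$ is a polynomial and $n_1=-2(E^2G^2+\kappa^2a^2b^2\hat E^2)$. Hence $a_*b_*ab\in\C(x)(s)$, so this product is rational or a rational multiple of $s$. The latter is impossible, since $a^2b^2s^2$ has four simple zeros and $a_*^2b_*^2$ has two. Thus $abJ$ is rational, which means that
\[
n_1(\hat E^2G^2+\kappa^2E^2s^2)=2\kappa n_0E\hat EG .
\]
For $\kappa=0$ this is false. For $\kappa\neq0$, exactly one of $E=\rho x+\kappa$ and $\hat E=\hat\rho x-\kappa$ has a negative zero. At that point the other is nonzero, $G$ equals $-\hat\rho x$ or $\rho x$, and $a^2,b^2,s^2>0$. So the right-hand side vanishes there and the left-hand side does not.
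\end{proof}

Next, we put $\Sigma_\eps=\Sigma(a,b;\eps_1\hat a,\eps_2\hat b)$ and $Q_\eps=(\Sigma_\eps+\Sigma_{-\eps})/(\Sigma_\eps-\Sigma_{-\eps})$, with the branches chosen as on $\ell_p$.

\begin{lemma}\label{l-Q}
The four functions $Q_\eps$ are distinct. Their unordered set determines the four speeds, the ratio $\rho/\hat\rho$, and the label $\eps$ of each function.
\end{lemma}

\begin{proof}
We put $h_1=(b^2\hat E^2-\hat b^2E^2)/\Omega$, $h_2=(a^2\hat E^2-\hat a^2E^2)/\Omega$ and $D=\hat a^2b^2-a^2\hat b^2$. Rationalizing the denominator, we find that $Q_\eps=\eps_1r_1-\eps_2r_2$, where
\[
r_1=\frac{\hat a}{D}\Bigl(ah_1-b\,\frac{G^2-\kappa^2a^2\hat b^2}{\Omega}\Bigr),\qquad
r_2=\frac{\hat b}{D}\Bigl(bh_2-a\,\frac{G^2-\kappa^2b^2\hat a^2}{\Omega}\Bigr).
\]
By independence of the roots, $D$, $h_1$, $h_2$ and the two fractions are nonzero rational functions. Hence the finite branch points of $r_1$ are exactly $c_P^2,c_S^2,\hat c_P^2$, and those of $r_2$ are exactly $c_P^2,c_S^2,\hat c_S^2$. In particular, the $Q_\eps$ are distinct.

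The nonzero half sums of two different $Q_\eps$ are $\pm r_1,\pm r_2$. As $c_P>c_S$ and $\hat c_P>\hat c_S$, these determine the four speeds, and then $h_1,h_2$ up to sign. Suppose that a second interface gave $-h_1$. Evaluation at $x=c_S^2$ and $x=\hat c_S^2$ would yield $E(c_S^2)=\hat E(\hat c_S^2)=0$. But $E$ and $\hat E$ cannot both have positive zeros. The same argument applies to $h_2$. So $h_1,h_2$ and the labels are determined. Finally, $(a^2h_1-b^2h_2)/D=E^2/\Omega\to\rho/\hat\rho$ as $x\to\infty$.
\end{proof}

\section{Asymptotics of the Rayleigh determinant}

We now fix an admissible medium. From here on, $\Sigma_\eps$ and $Q_\eps$ refer to the interface at $z=H$. We introduce the delay times and phases
\[
t_{2j-1}(p)=\int_{z_{j-1}}^{z_j}\eta_P\,dz,\qquad t_{2j}(p)=\int_{z_{j-1}}^{z_j}\eta_S\,dz,\qquad X_k=e^{-\ii\omega t_k(p)},
\]
and the vectors $v_k=(t_k(p),t_k'(p))\in\R^2$.

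In each layer we normalize the eigenvectors of $\cA$ corresponding to $e_P(\pm a)$ and $e_S(\pm b)$, dividing by constant multiples of $(\rho\eta_P)^{1/2}$ and $(\rho\eta_S)^{1/2}$, to obtain a symplectic basis $u_P^\pm,u_S^\pm$. The matrix $\diag(1,-1,-1,1)$ reverses the sign of the symplectic form and maps $u^+$ to a constant multiple of $u^-$. Therefore $[u^\mp,\partial_zu^\pm]=0$. In this basis the matrix of the system is thus $\diag(\pm a,\pm b)$ plus a bounded off-diagonal term, which a substitution $I+O(\omega^{-1})$ reduces to $O(\omega^{-1})$.

We apply Gronwall's inequality to the induced equation for $Y_1\wedge Y_2$. For $|\omega|\ge1$, locally uniformly for $p$ in a complex neighborhood of $(0,1/\sup c_P)$, we get
\begin{equation}\label{e-wkb}
\omega^{-4}\Delta_\eps(\omega,p)=P_\eps(X_1,\dots,X_{2n};p)+O\bigl(|\omega|^{-1}e^{\int_0^H(|\Re a|+|\Re b|)\,dz}\bigr).
\end{equation}
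Here $P_\eps$ is the Laurent polynomial obtained by replacing the propagator of layer $j$ by $\diag(X_{2j-1}^{\pm1},X_{2j}^{\pm1})$. The same formula holds for $\omega^{-3}\cS$, with a Laurent polynomial $P_\cS$.

To describe $P_\eps$, we fix a layer, with phases $X,Y$. We use the diagonal propagators, which are symplectic, to transport $L(0)$ down to the top of this layer and the plane of the Jost solutions up to its bottom. For $\nu\in\{\pm\}^2$, let $l_\nu$ and $m_\nu$ be the minors of these two planes in the rows $u_P^{\nu_1},u_S^{\nu_2}$, and let $l_0,m_0$ be those in the rows $u_P^+,u_P^-$. The planes are Lagrangian, so the remaining minors are $-l_0,-m_0$. The Cauchy--Binet formula and the Pl\"ucker relation give
\begin{gather}
P_\eps=\sum_\nu\nu_1\nu_2\,l_\nu m_{-\nu}X^{\nu_1}Y^{\nu_2}+2l_0m_0,\label{e-CB}\\
A_l-B_l=-l_0^2,\qquad A_m-B_m=-m_0^2,\label{e-Pl}
\end{gather}
where $A_l=l_{++}l_{--}$, $B_l=l_{+-}l_{-+}$, and similarly for $m$. The minors $l$ depend only on the phases above the layer, and the minors $m$ only on those below it.

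We call a monomial a \textit{vertex} if all its exponents are $\pm1$. Up to nonvanishing normalizations independent of $\eps$, the coefficient of a vertex of $P_\eps$ is the product of $R$ at the surface and of $\Sigma$ at each interface, with the corresponding signs of the roots. The vertex coefficients of $P_\cS$, $l_0$ and $m_0$ are similar products, with one factor replaced by one of \eqref{e-conv}, or by $\xi g$ at the surface. None of these coefficients vanishes identically in $p$.

\begin{lemma}\label{l-reg}
For all $p\in(0,1/\sup c_P)$ outside a countable set, and all $\eps$:
\begin{itemize}
\item[(a)] The numbers $t_k(p)$ are rationally independent. For each $k$, so are the numbers $\det(v_k,v_l)$, $l\ne k$.
\item[(b)] Every vertex occurs in $P_\eps$ and in $P_\cS$. In each monomial of $P_\eps$, the two exponents of a layer are $(\pm1,\pm1)$ or $(0,0)$, and $(0,0)$ occurs for each layer.
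\item[(c)] The set $\{P_\eps=dP_\eps=0\}\subset(\C^*)^{2n}$ is empty or has codimension at least three.
\end{itemize}
We call such $p$ \textit{regular}.
\end{lemma}

\begin{proof}
The Taylor coefficients of $t_k$ at $p=0$ are the binomial coefficients of $\sqrt{1-p^2}$ times the moments $\int c^{2j-1}dz$ of the relevant speed $c$. The radius of convergence is therefore $1/\sup c$. By (A2) the $t_k$ are linearly independent, so none of the countably many relations excluded in (a) holds identically in $p$. This proves (a), and (b) follows from the preceding discussion.

For (c) we use \eqref{e-CB} in the top layer, where the $l_\nu$ are nonzero constants. Let $T_\nu$ be the four terms of the sum. At a singular point, differentiation in $X$ and $Y$ gives
\[
T_{++}=T_{--}=:r,\qquad T_{+-}=T_{-+}=:r',\qquad r+r'=-l_0m_0 .
\]
Thus $r^2=A_lA_m$ and $r'^2=B_lB_m$. By \eqref{e-Pl}, $2rr'=-(A_lB_m+B_lA_m)$. Squaring, we obtain
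\begin{equation}\label{e-hyp}
A_lB_m=B_lA_m .
\end{equation}
By Lemma~\ref{l-cross}, applied at $z_1$ to the vertex coefficients of $m$, this is a nontrivial equation for the remaining $2n-2$ phases. If some $m_\nu$ vanished, \eqref{e-hyp} would give $r=r'=0$, and all minors $m$ would vanish, which is impossible. Hence the equations $T_{++}=T_{--}$ and $T_{+-}=T_{-+}$ leave finitely many values of $(X,Y)$ over each point of the hypersurface \eqref{e-hyp}.
\end{proof}

We shall also need a complete expansion along the imaginary axis.

\begin{lemma}\label{l-formal}
Let $p$ be regular, $0<z\le H$ and $\omega\to+\ii\infty$. With the material parameters taken at $z^-$, the plane $L(z)$ is the graph of a matrix $M$ mapping the span of $e_P(a),e_S(b)$ to that of $e_P(-a),e_S(-b)$, and $M\sim\sum_{k\ge1}M_k$. Each $M_k$ is homogeneous of degree $-k$ and rational in $\xi,\omega^2,a,b$, and its denominator is a power of $\omega^2ab(a+b)$.
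\end{lemma}

\begin{proof}
In the layer we have, with $\Lambda=\diag(a,b)$, the Riccati equation
\[
M'=-\Lambda M-M\Lambda+K_{21}+K_{22}M-MK_{11}-MK_{12}M .
\]
The $K_{ij}$ come from differentiating the basis. They are homogeneous of degree zero, and by \eqref{e-pair} their denominators are powers of $\omega^2ab$. Solving recursively involves only differentiation in $z$ and division by $2a$, $2b$ and $a+b$. This gives the $M_k$.

At the top of the layer $M=O(1)$, because the dominant vertex coefficient of $l_{++}$ is nonzero. As $\Lambda\ge c|\omega|$, the solution stays bounded. Its difference from a truncation of the formal series decays at the rate $c|\omega|$, up to the truncation error.
\end{proof}

Consequently, up to a factor independent of $\eps$, the function $\Delta_\eps$ has an expansion with leading term $\Sigma_\eps$ whose lower terms have the denominators of Lemma~\ref{l-formal}. In particular,
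\begin{equation}\label{e-ratio}
\Delta_\eps/\Delta_{\eps'}\to\Sigma_\eps/\Sigma_{\eps'}\quad\text{as }\omega\to+\ii\infty .
\end{equation}

\section{Irreducibility of the dispersion relation}

We use two standard facts about curves in $\C^2$; see \cite{Ch,St}. All divisors below are effective.
\begin{itemize}
\item[(F1)] Let holomorphic functions $f_j$ converge locally uniformly to $f\not\equiv0$, and let $D_j\le\Div f_j$. Then a subsequence of the $D_j$ converges, as currents and as sets, to a divisor $D\le\Div f$. If two such limits have no common component, local intersection numbers are preserved in the limit.
\item[(F2)] A divisor that meets almost every line through the origin in at most $d$ points, counted with multiplicity, is algebraic. This follows from Crofton's formula and Stoll's theorem.
\end{itemize}

\subsection{The limiting exponential sums}

We fix $\eps$ and a regular $p$. For $\theta\in\mathbb T=(\R/2\pi\mathbb Z)^{2n}$ we define
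\[
\Phi_\theta(\zeta)=P_\eps\bigl(e^{-\ii(\theta_1+v_1\cdot\zeta)},\dots,e^{-\ii(\theta_{2n}+v_{2n}\cdot\zeta)};p\bigr),\qquad\zeta\in\C^2,
\]
and $Z_\theta=\Div\Phi_\theta$. If $r\to+\infty$ along a sequence for which $(rt_k(p))_k\to\theta$, then \eqref{e-wkb} gives
\begin{equation}\label{e-lim}
r^{-4}\Delta_\eps(r+\zeta_1,\,p+\zeta_2/r)\to\Phi_\theta(\zeta)\quad\text{locally uniformly in }\C^2 .
\end{equation}
Translation by $\mathbf x\in\R^2$ replaces $\theta$ by $\theta+(v_k\cdot\mathbf x)_k$. Thus the family $Z_\theta$ is compact and invariant under real translations.

The $v_k$ are pairwise non-parallel. Hence $|v_l\cdot\Im\zeta|\ge c|\Im\zeta|$ for all $l$ except at most one, say $k$. By Lemma~\ref{l-reg}(b), for large $|\Im\zeta|$ the function $\Phi_\theta$ is a monomial times
\[
c_+X_k+c_-X_k^{-1}+O\bigl(e^{-c|\Im\zeta|}(|X_k|+|X_k|^{-1})\bigr),\qquad c_\pm\neq0 .
\]
By Rouch\'e's theorem, there is a tube $\cT=\{|\Im\zeta|<C_0\}$, independent of $\theta$, outside which $Z_\theta$ is smooth, has multiplicity one, and is covered by graphs
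\[
v_k\cdot\zeta=\mathrm{const}+\pi j+O(e^{-c|\Im\zeta|}),\qquad j\in\mathbb Z,
\]
over half planes. We call these graphs the \textit{ends} of index $k$. Distinct ends are at least a fixed distance apart. After enlarging $C_0$, each end of index $k$ contains a path in $\cT$ whose real part follows a whole real line $v_k\cdot\mathbf x=\mathrm{const}$ at bounded distance. The area of $Z_\theta$ is uniformly bounded in unit balls, and is $O(M^3)$ in the ball $|\zeta|<M$.

\begin{lemma}\label{l-ends}
Every irreducible component of $Z_\theta$ contains ends of two different indices. In particular, $Z_\theta$ is reduced and contains no line.
\end{lemma}

\begin{proof}
Otherwise $\chi=v_k\cdot\zeta$ has bounded imaginary part on a component $C$, for some $k$. A complementary linear coordinate $\chi'$ is then nonconstant on $C$, and hence open. The function $|e^{-\chi^2}|$ is bounded on $C$ and tends to zero uniformly as $\chi\to\infty$. Its maximum over the fibers of $\chi'$, taken to be zero for an empty fiber, is thus a bounded continuous subharmonic function on $\C$. It is constant, so $|e^{-\chi^2}|$ attains its maximum on $C$. Therefore $C$ is a line $\chi=\mathrm{const}$.

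On this line, by Lemma~\ref{l-reg}(a), two monomials have the same frequency only if they differ in the exponent of $X_k$ alone. By (b), a monomial with exponents $(0,0)$ in the layer of $X_k$ occurs, and no other monomial can cancel it. This is a contradiction.
\end{proof}

\begin{proposition}\label{p-irr}
The curve $Z_\theta$ is irreducible for every $\theta\in\mathbb T$.
\end{proposition}

\begin{proof}
We show that two complementary parts of $Z_\theta$ would meet with positive density, whereas the singular points have density zero.

\textit{Step 1: the set $\mathcal B$ of those $\theta$ for which $Z_\theta$ has a singular point with $|\Re\zeta|\le1$ is compact and has measure zero.} Compactness holds because singular points lie in $\cT$. Let $\mathcal P(\vartheta)=P_\eps(e^{-\ii\vartheta};p)$ on $\C^{2n}$, and let $V=\{(v_k\cdot\zeta)_k:\zeta\in\C^2\}$. Points of $\mathcal B$ lie in $\mathcal W+V$, where $\mathcal W=\{\mathcal P=0,\ d\mathcal P|_V=0\}$.

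We divide $\mathcal W$ into countably many complex manifolds on which the projection to $\C^{2n}/V$ has constant rank. Suppose that it is a submersion on one of them. That manifold has codimension at most two, and its tangent spaces together with $V$ span $\C^{2n}$. Then $d\mathcal P=0$ on it, contrary to Lemma~\ref{l-reg}(c). So $\mathcal W+V$ is a countable union of complex submanifolds of positive codimension. Each meets $\R^{2n}$ in a null set.

\textit{Step 2: there is $K$ such that every nonempty union $Z'$ of components of any $Z_\theta$ meets every ball of radius $K/4$ with real center.} The set $\Re(Z'\cap\overline\cT)$ is closed and nonempty. If the claim fails, the complements of such sets contain arbitrarily large discs. We enlarge each disc until it touches the set, translate the point of contact to the origin, and apply (F1). The limit is a nonempty union of components of some $Z_{\theta'}$ whose part in $\cT$ projects into a real half plane. But by Lemma~\ref{l-ends} this projection follows two non-parallel lines.

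\textit{Step 3: counting intersections.} Suppose that $Z_\theta=Z'+Z''$ with both parts nonzero, and let $h$ be entire with $\Div h=Z''$. Let $\varrho_\delta$ be a smooth radial probability density on $\C^2$ which is positive exactly in the ball of radius $\delta$. We put $\psi_\delta=\varrho_\delta*\log|h|$. By the Poincar\'e--Lelong formula, the measure
\[
\mathfrak m_\delta=[Z']\wedge dd^c\psi_\delta
\]
is the average of the intersection divisors $Z'\cap(Z''+\tau)$ over $\tau\in\C^2$, with weight $\varrho_\delta(\tau)$.

The difference $\varrho_K-\varrho_\delta$ is the Laplacian of a compactly supported smooth function. The Laplacian of $\log|h|$ is a multiple of the area measure of $Z''$. Hence $\psi_K-\psi_\delta$ is bounded on $\C^2$. Let $\varphi_M(\zeta)=\varphi(\zeta/M)$, where $0\le\varphi\le1$ is smooth, equals one for $|\zeta|\le1$ and vanishes for $|\zeta|\ge2$. Stokes' theorem and the area bound give, for fixed $\delta$,
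\begin{equation}\label{e-stokes}
\int\varphi_M\,d(\mathfrak m_K-\mathfrak m_\delta)=\int_{Z'}(\psi_K-\psi_\delta)\,dd^c\varphi_M=O(M).
\end{equation}

Each ball of radius $K/2$ with real center has positive $\mathfrak m_K$-measure. Indeed, both curves meet the concentric ball of radius $K/4$ and contain no lines, so the differences of their points there fill an open set. The same is true for all limits of real translates of the pair $Z',Z''$. By (F1) the lower bound is uniform, and
\begin{equation}\label{e-low}
\int\varphi_M\,d\mathfrak m_K\ge cM^2 .
\end{equation}

On the other hand, for small $\tau$ the set $Z'\cap(Z''+\tau)$ lies in a fixed tube, because the ends are separated. Let $\mathcal N(\mathbf x,\tau)$ count its points with $|\Re\zeta-\mathbf x|\le1$, with multiplicity. Limits of translates of $Z'$ and $Z''$ have no common component, as every $Z_{\theta'}$ is reduced. By (F1), $\mathcal N\le C$ for all $\mathbf x$ and all small $\tau$. For the same reason, given a neighborhood $\mathcal U$ of $\mathcal B$, there is $\delta>0$ such that $\mathcal N(\mathbf x,\tau)=0$ whenever $|\tau|\le\delta$ and $\theta+(v_k\cdot\mathbf x)_k\notin\mathcal U$.

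By Lemma~\ref{l-reg}(a) and the Kronecker--Weyl theorem, the points $\theta+(v_k\cdot\mathbf x)_k$ are equidistributed in $\mathbb T$. Integrating over $|\mathbf x|\le2M+1$, we obtain
\[
\limsup_{M\to\infty}M^{-2}\int\varphi_M\,d\mathfrak m_\delta\le C'\,|\overline{\mathcal U}|,
\]
with $C'$ independent of $\mathcal U$. By Step 1 the right-hand side can be made arbitrarily small. This contradicts \eqref{e-stokes} and \eqref{e-low}.
\end{proof}

\subsection{The zero set of the Rayleigh determinant}

For regular $p$ we let $\cO=\{(\omega,p'):\Re\omega>1,\ |p'-p|<\delta\}$, with $\delta$ small. On $\cO$ the map to $(\omega^2,\xi^2)$ is injective.

\begin{lemma}\label{l-chain}
For each $\eps$, the function $\Delta_\eps(\cdot,p)$ has infinitely many zeros with $\Re\omega>1$, and all its zeros lie in a horizontal strip. There is an irreducible curve $\Gamma_\eps\subset\cO$, on which $\Delta_\eps$ vanishes, such that $\Div\Delta_\eps=\Gamma_\eps$ near every point $(\omega,p)$ with $\Re\omega$ large.
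\end{lemma}

\begin{proof}
By \eqref{e-wkb}, one vertex dominates when $|\Im\omega|$ is large. So the zeros lie in a strip $|\Im\omega|<M$. Each $\Phi_\theta(\cdot,0)$ is an exponential sum with more than one term and hence has zeros. By \eqref{e-lim} and compactness, we can enlarge $M$ so that the disc $|\omega-r|<M$ contains a zero for all large $r$.

For large $r$, the divisor of $\Delta_\eps$ in $\cO$ is not a sum of two divisors which both meet the disc $|\omega-r|\le3M$, $p'=p$. Otherwise \eqref{e-lim} and (F1) would split some $Z_\theta$, contrary to Lemma~\ref{l-ends} and Proposition~\ref{p-irr}. So exactly one component, of multiplicity one, meets this disc. The discs at $r$ and $r+M$ share a zero, and hence this component.
\end{proof}

\begin{theorem}[Irreducibility]\label{t-irr}
For an admissible medium, $\Div\Delta=\Gamma+D$, where $D$ is an algebraic divisor and $\Gamma$ is the union, with multiplicity one, of a non-algebraic irreducible curve and its complex conjugate. These two curves may coincide.
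\end{theorem}

\begin{proof}
We first claim that a divisor $D\le\Div\Delta$ which meets uncountably many lines through the origin in finite sets is algebraic. For $t\in\C$ with $R_0(t,1)\ne0$, let $s_j(t)$ be the nonzero numbers, with multiplicity, for which $(ts_j,s_j)\in D$. By Lemma~\ref{l-basic} and Jensen's formula, they stay away from zero and $O(r)$ of them lie in $|s|\le r$, locally uniformly in $t$. Hence $\prod_j(1-s^2/s_j(t)^2)$ is holomorphic in $(s,t)$. For some $d$, its Taylor coefficients in $s$ beyond degree $2d$ vanish for uncountably many $t$, and so for all $t$. The claim follows from (F2).

By Lemma~\ref{l-chain}, $\Div\Delta$ has a non-algebraic component. Let $\Gamma$ be its union with its conjugate. By the claim, $\Gamma\cap\ell_p$ is infinite for all but countably many $p$. For regular such $p$, Lemma~\ref{l-chain} and \eqref{e-sym} show that $D=\Div\Delta-\Gamma$ meets $\ell_p$ in a finite set. By the claim again, $D$ is algebraic.
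\end{proof}

\section{Recovery of the Rayleigh determinant}

Quantities belonging to a second medium carry a tilde.

\begin{theorem}\label{t-det}
Suppose that two admissible media share a non-algebraic dispersion curve. After multiplying one of them by a positive constant, they have the same lower half space, $\wt\Delta=\Delta$ and $\wt\cS=\cS$.
\end{theorem}

\begin{proof}
\textit{Step 1: the lowest interface.} The map $\pi$ is finite and proper, so it sends irreducible curves to irreducible curves. The common dispersion curve is analytic, and so lies in the image of one component of each divisor. These two images share an arc and coincide. They are not algebraic, so Theorem~\ref{t-irr} gives $\pi(\Gamma)=\wt\pi(\wt\Gamma)$.

Let $p$ be regular for both media. The curve $\Gamma_\eps$ has infinitely many points on $p'=p$, so it corresponds to a part of $\Gamma$. It is therefore contained in $\{\wt\Delta_{\wt\eps}=0\}$ for some $\wt\eps$, and equals $\wt\Gamma_{\wt\eps}$ by Lemma~\ref{l-chain}. In view of \eqref{e-sym}, the zeros of $\Delta_\eps(\cdot,p)$ and $\wt\Delta_{\wt\eps}(\cdot,p)$ agree, with multiplicities, apart from finitely many. By Hadamard's theorem,
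\[
\wt\Delta_{\wt\eps}(\omega,p)=f_\eps(\omega)e^{\gamma\omega}\Delta_\eps(\omega,p),\qquad f_\eps\ \text{rational}.
\]
By \eqref{e-wkb}, both determinants are comparable to $|\omega|^4$ on a distant horizontal line. Hence $\Re\gamma=0$ and $f_\eps$ has a finite nonzero limit at infinity. Each determinant grows at the same rate at both ends of the imaginary axis, so $\gamma=0$.

We divide the identity at $-\omega$ by the one at $\omega$, and let $\omega\to+\ii\infty$. By \eqref{e-sym} and \eqref{e-ratio}, $\wt\Sigma_{-\wt\eps}/\wt\Sigma_{\wt\eps}=\Sigma_{-\eps}/\Sigma_\eps$. The map $\eps\mapsto\wt\eps$ is the same for uncountably many $p$, so $\wt Q_{\wt\eps}\equiv Q_\eps$. By Lemma~\ref{l-Q}, $\wt\eps=\eps$ and, after scaling, the two media have the same materials on both sides of their lowest interfaces.

It follows that $\wt\Gamma=\Gamma$. By Theorem~\ref{t-irr}, $\wt\Delta/\Delta$ is a rational function times $e^h$ with $h$ entire. As $h$ is constant on uncountably many lines $\ell_p$, it is constant. Thus
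\begin{equation}\label{e-f}
\wt\Delta=f\Delta,\qquad f\ \text{rational on }\C^2 .
\end{equation}
By Lemma~\ref{l-basic}, $f\to1$ at the origin along generic lines. By \eqref{e-ratio}, the four functions $f_\eps=f(\eps_1\alpha,\eps_2\beta)$ have a common limit $c\neq0$ at infinity along a generic $\ell_p$.

\textit{Step 2: an identity for $f$.} We put $u=f_{++}f_{--}$ and $v=f_{+-}f_{-+}$, and claim that
\begin{equation}\label{e-uv}
u=v=(\wt\cS/\cS)^2 .
\end{equation}
From \eqref{e-conj} and \eqref{e-f} we have
\begin{equation}\label{e-two}
\begin{aligned}
-\alpha\beta(\wt\cS^2-v\cS^2)&=(u-v)\Delta_{++}\Delta_{--},\\
-\alpha\beta(\wt\cS^2-u\cS^2)&=(u-v)\Delta_{+-}\Delta_{-+}.
\end{aligned}
\end{equation}
So it suffices to exclude $u\not\equiv v$. In that case we choose a regular $p$ at which the $Q_\eps$ are distinct, and such that the top homogeneous parts of the numerators and denominators of $f_\eps$ and $u-v$ do not vanish on $\ell_p$.

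We pass to a limit as in \eqref{e-lim}, along a sequence on which the phases of both media converge. Let $\Phi_\eps$, $\Psi$ and $\wt\Psi$ be the limits of $r^{-4}\Delta_\eps$, $r^{-3}\cS$ and $r^{-3}\wt\cS$. Since $u,v\to c^2$, we get $\wt\Psi=\pm c\Psi$. We choose $\sqrt u,\sqrt v\to\pm c$ with the same sign. Then $r^{-3}(\wt\cS+\sqrt v\,\cS)$ and $r^{-3}(\wt\cS+\sqrt u\,\cS)$ both tend to $\pm2c\Psi$. On bounded sets of $\zeta$, the function $u-v$ has no zeros for large $r$. Hurwitz's theorem and \eqref{e-two} now give
\[
\{\Psi=0\}\subset\{\Phi_{++}\Phi_{--}=0\}\cap\{\Phi_{+-}\Phi_{-+}=0\}.
\]
By Lemma~\ref{l-reg}, $\Psi$ has more than one term and so vanishes on a curve. By Proposition~\ref{p-irr}, two of the limits, $\Phi_\eps$ and $\Phi_{\eps'}$ with $\eps\ne\eps'$, have the same divisor. On $\zeta_2=0$ they have the same zeros and the same extreme frequencies, so they are proportional. Comparing their two extreme coefficients, we find $\Sigma_{-\eps}/\Sigma_\eps=\Sigma_{-\eps'}/\Sigma_{\eps'}$. This contradicts the choice of $p$.

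\textit{Step 3: the divisor of $f$.} For an irreducible algebraic curve $C$, let $\ord C$ be the order of $f$ along $C$. Suppose that $\ord C\neq0$ and that $C$ is not a line through the origin. Then $C$ meets a generic $\ell_p$ at a point $\omega\ne0$, where $\Delta$ or $\wt\Delta$ vanishes. By Lemma~\ref{l-energy}, $\Im\omega<0$, and neither determinant vanishes at $-\omega$. Therefore $\ord(-C)=0$.

By \eqref{e-uv}, $\ord C$ is then even and equals $\ord(w_PC)+\ord(w_SC)$. Since $w_SC=-w_PC$, one of these two orders is zero, by the preceding argument. The rest of the proof is symmetric in $\alpha,\beta$ and in the two media, so we may assume that
\begin{equation}\label{e-ord}
\ord C=\ord(w_SC)\ge2,\qquad\ord(w_PC)=0 .
\end{equation}
We show that $C$ does not meet the line $\alpha=0$ in the projective plane, which is absurd.

Suppose that $(0,\beta)\in C$ with $\beta\neq0$. By \eqref{e-ord}, both $\wt\Delta$ and $\partial_\alpha\wt\Delta$ vanish at $(0,\pm\beta)$. Then $\wt d_1,\dots,\wt d_4$ vanish at a point with $\omega\neq0$, contrary to Lemma~\ref{l-basic}.

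Suppose that $C$ contains the origin. A tangent line of $C$ there is a multiple factor of both $R_0(\alpha,\beta)$ and $R_0(\alpha,-\beta)$, and hence of their difference $8\mu_0^2\xi^2\alpha\beta$. But this is a product of four distinct linear forms.

There remains the point at infinity, which is the origin in the coordinates $t=\alpha/\beta$, $w=1/\beta$. By \eqref{e-ord}, the rational function
\[
\phi=\frac{f_{++}}{f_{-+}}=\frac{\wt\Delta_{++}}{\wt\Delta_{-+}}\cdot\frac{\Delta_{-+}}{\Delta_{++}}=1+\sum_{k\ge1}\phi_k(t)w^k
\]
vanishes on $C$. We compute the rational functions $\phi_k$ by applying Lemma~\ref{l-formal} to both media. For uncountably many $t$, each $\phi_k$ equals a rational expression in $t,\xi/\beta,a/\beta,b/\beta$. Its denominator is a product of powers of $\omega^2$, $a$, $b$, $a+b$ and $\Sigma(a,b;\pm\alpha,\beta)$, made homogeneous of degree zero by powers of $\beta$.

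These identities persist under analytic continuation in $t$. By (A1), $a^2/\beta^2$ and $b^2/\beta^2$ have four distinct simple zeros, so all signs of $a,b$ can be reached at $t=0$. There, $\xi$, $\omega^2$, $a$, $b$ and $a+b$ are nonzero, and
\[
\Sigma(a,b;0,\beta)=ab\hat E^2-\xi^2G^2+\Omega a\beta
\]
is nonzero for at least one of $(a,b)$ and $(-a,-b)$. So every $\phi_k$ is regular at $t=0$, and $\phi$ is a unit of $\C[[t,w]]$. A rational function that is a formal power series is regular at the origin, by faithful flatness of the completion. Hence $\phi$ is holomorphic and nonzero near this point, which therefore does not lie on $C$.

We conclude that the divisor of $f$ consists of lines through the origin. Thus $f$ is homogeneous, and $f=1$ by its behavior at the origin. Finally, \eqref{e-conj} gives $\wt\cS=\pm\cS$, and the lowest terms in Lemma~\ref{l-basic} fix the sign.
\end{proof}

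\section{Recovery of the medium and proof of the main results}

\subsection{Layer stripping}

We put $\omega=\ii s$, $s\to+\infty$, and let $r$ denote height above a reference level, so that $\partial_r\by=-s\cA\by$. We write $\tau(r)=\int_0^r\eta_P$. A \textit{P front} on $[0,h]$ is a family of solutions of the form
\begin{equation}\label{e-front}
\by(r,s)=e^{-s\tau(r)}\mathbf v(r)+\int_{\tau(r)}^{t_0}e^{-st}\mathbf k(r,t)\,dt+O(e^{-cs}),\qquad c>0 .
\end{equation}
Here $\mathbf v$ is a continuous nonvanishing eigenvector of $\cA$ for $\eta_P$, the kernel $\mathbf k$ is bounded, and $t_0>\tau(h)$.

Such families exist if the medium is $C^1$ on $[0,h]$. In an eigenbasis, the equation $\partial_r\by=-\cA\partial_t\by$ is a system of four transport equations with continuous coupling. We send in the \textit{P} amplitude $\delta(t)$ and no \textit{S} wave at $r=0$, and nothing at $r=h$. After we subtract the $\delta$-wave on $t=\tau(r)$, the source is a measure on this curve in the other three equations, whose characteristics cross it transversally. Integration along characteristics gives a remainder that is locally bounded and grows at most exponentially. It is supported in $t\ge\tau(r)$, as $\eta_P<\eta_S$. The Laplace transform has the form \eqref{e-front}. If $r=h$ is a free surface, the same description holds until the front arrives there.

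\begin{lemma}\label{l-strip}
Let two media be $C^1$ on $[0,h]$ and agree at $r=0$. Suppose that for three different $p>0$ they have \textit{P} fronts with $[\by,\wt\by](0)=O(e^{-cs})$. Then they agree on an interval $[0,h']$, $h'>0$.
\end{lemma}

\begin{proof}
The product $[\by,\wt\by](h)$ is also exponentially small. Integrating its derivative, we get
\[
\int_0^h[\by,(\wt\cA-\cA)\wt\by]\,dr=O(e^{-c's}).
\]
Up to such an error, the left-hand side is the Laplace transform of a bounded function of compact support. A function of this kind whose transform is $O(e^{-c's})$ vanishes almost everywhere on $[0,c']$ \cite[Appendix 2]{Si}. Evaluating at $t=\tau(r)+\wt\tau(r)$, we obtain for small $r$
\begin{equation}\label{e-volt}
\bigl|[\mathbf v,(\wt\cA-\cA)\wt{\mathbf v}](r)\bigr|\le C\int_0^r|\boldsymbol\delta|\,dr',
\end{equation}
where $\boldsymbol\delta=(\delta\lambda,\delta\mu,\delta\rho)$ is the difference of the media. By \eqref{e-sys}, the product on the left is, up to a factor bounded away from zero,
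\[
c_P^{-4}\,\delta\lambda-(2p^2-c_P^{-2})\,\delta\rho+2(2p^2-c_P^{-2})^2\,\delta\mu+O(|\boldsymbol\delta|^2).
\]
For three different $p$ these linear forms are independent. Hence $|\boldsymbol\delta(r)|\le C\int_0^r|\boldsymbol\delta|$ for small $r$, and Gronwall's inequality applies.
\end{proof}

\subsection{One dispersion curve}

\begin{theorem}[Uniqueness]\label{t-main}
If two admissible media share a non-algebraic dispersion curve, then $(\wt\lambda,\wt\mu,\wt\rho)=c\,(\lambda,\mu,\rho)$ on $(0,\infty)$ for a constant $c>0$. In particular, they have the same interfaces.
\end{theorem}

\begin{proof}
After scaling, Theorem~\ref{t-det} and Lemma~\ref{l-basic} give $L(H)=\wt L(\wt H)$ for all $\omega,\xi$. We align the lowest interfaces, and let $r_*\le\min(H,\wt H)$ be the greatest height up to which the media agree. The two planes coincide at this height.

Suppose that $r_*<\min(H,\wt H)$. By Lemma~\ref{l-formal}, the span of $e_P(a),e_S(b)$ for the materials just above $r_*$ is the same in both media, for all regular $p$. Its minors in the rows $UW$, $UN$ and $WT$ are $\xi^2-ab$, $\rho\omega^2b$ and $-\rho\omega^2a$. The ratio $a/b$, as a function of $p$, determines $c_P$ and $c_S$, and then $\rho$ is determined too. So the materials just above $r_*$ agree.

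We take \textit{P} fronts $\by,\wt\by$ with $r_*$ as the reference level. For a scaled solution $\mathbf Y$ that is traction free at the surface, Lemma~\ref{l-energy} gives
\[
[\by,\mathbf Y](0)=[\by,\mathbf Y](h)=O(e^{-cs})\,|\mathbf Y(0)| .
\]
The common plane is Lagrangian, so $\by(0)$ is exponentially close to it. The same holds for $\wt\by(0)$. Hence $[\by,\wt\by](0)=O(e^{-cs})$, and Lemma~\ref{l-strip} contradicts the choice of $r_*$.

Thus $r_*$ is the free surface of one medium, and the common plane there is $\{T=N=0\}$. By Lemma~\ref{l-formal}, this is not an interior level of the other medium. So $H=\wt H$.
\end{proof}

\subsection{Algebraic dispersion curves}

By Theorem~\ref{t-irr}, all algebraic dispersion curves of an admissible medium lie on the algebraic curve $\pi(D)$. We now give two more precise statements.

We put $\omega^2=x\xi^2$, with $\alpha/\xi,\beta/\xi>0$. At $\xi=0$ the function $\xi^{-4}\Delta$ reduces to the Rayleigh function of the lower half space, which has a simple zero at the squared Rayleigh speed $x=c_R^2$. This zero continues to an analytic function $x(\xi)$ near $\xi=0$. We call it, with its analytic continuation, the \textit{fundamental mode}.

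\begin{proposition}\label{p-alg}
\textup{(i)} Suppose that the layers are homogeneous and that the $2n+2$ speeds of the layers and the lower half space are distinct. Then $\xi(\omega)/\omega$ is constant on every algebraic dispersion curve.

\textup{(ii)} Fix $z_1,\dots,z_n$. The admissible media whose fundamental mode is not algebraic form a dense $G_\delta$ set in the piecewise $C^\infty$ topology.
\end{proposition}

\begin{proof}
(i) Suppose that $x$ is nonconstant on an algebraic dispersion curve. For homogeneous layers, \eqref{e-wkb} has no error term. Along the curve, $\Delta$ is thus a sum of terms $\exp(\sum_k\nu_kh_ka_k)$ with algebraic coefficients. Here the $a_k$ are the $2n$ roots $a,b$ of the layers and the $h_k$ are the corresponding thicknesses. The vertex coefficients do not vanish identically, as $x$ varies. Exponentials of algebraic functions with nonconstant differences are linearly independent over the algebraic functions. So the terms cancel in groups whose exponents differ by constants.

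At most one $a_k$ is constant, since $\omega$ varies. We choose a real linear functional that vanishes on constants but on no nonconstant $a_k$, and consider the exponents that maximize it. If no $a_k$ is constant, we get a single vertex, which cannot cancel. So one root is constant, say $a$, the case of $b$ being symmetric. We have $a\ne0$ because $x$ varies. The maximizers are two vertices that differ only in the sign of $a$, and these must cancel.

Let $c(a)=(A_1+B_1a)(A_2+B_2a)$ be the product of the determinants $R$ or $\Sigma$ at the top and bottom of the layer in question. Here $A_1A_2\not\equiv0$. Cancellation means that $c(a)/c(-a)$ is a constant function of $x$. Changing the sign of $a$ by continuation shows that the constant is $\pm1$. Since $A_1A_2\not\equiv0$, it is $1$, and $B_1/A_1=-B_2/A_2$. The left-hand side does not involve the root $\hat a$ below the layer. By \eqref{e-St}, the right-hand side is even in $\hat a$ only if, with $\xi=1$,
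\[
(b\hat E^2+\Omega\hat b)(\hat bE^2+\Omega b)=\kappa^2G^2b\hat b .
\]
The rational part of this identity reads $\Omega(b^2\hat E^2+\hat b^2E^2)=0$, which fails for $x<0$.

(ii) The piecewise smooth media form a convex open subset of a Fr\'echet space, in which the admissible ones are open and dense. The Taylor coefficients of $x(\xi)$ are continuous in the medium and analytic along segments. The function $x(\xi)$ satisfies a polynomial equation of degree at most $d$ exactly when the series $\xi^ix^j$, $i+j\le d$, are linearly dependent. This is the vanishing of a family of minors. So it holds either on a closed nowhere dense set or for all media.

To exclude the latter, we take a homogeneous half space and multiply its density by $1+\delta$ in $(0,z_1)$. Let $\mathbf u$ be the displacement of the unperturbed Rayleigh wave. First-order perturbation theory gives
\[
\partial_\delta x|_{\delta=0}=-c_R^2\int_0^{z_1}|\mathbf u|^2dz\Big/\int_0^\infty|\mathbf u|^2dz .
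\]
This is $-c_R^2$ plus a nonzero sum of decaying exponentials in $\xi$, and is not algebraic. If $x$ satisfied an equation of degree at most $d$ for all $\delta$, so would $(x-c_R^2)/\delta$. After normalizing the coefficients, so would its limit, which is a contradiction. Baire's theorem completes the proof.
\end{proof}

\subsection{Media without interfaces}

We finally consider $C^1$ media. At a fixed frequency, the resonances lie on the conic $\mathcal R_\omega$ defined by $\alpha^2-\beta^2=\omega^2(\rho_0/\mu_0-\rho_0/\sigma_0)$. This is the Riemann surface of \cite{dHI} modulo $\xi\mapsto-\xi$.

\begin{theorem}[Inverse resonance problem]\label{t-smooth}
Let two $C^1$ media have the same speeds in their lower half spaces. Suppose that their wavenumber resonances on $\mathcal R_\omega$ agree, with multiplicities, for all $\omega$ in an open interval. Then \eqref{e-main} holds.
\end{theorem}

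\begin{proof}
We scale so that the lower half spaces agree, and put $f=\wt\Delta/\Delta$. The function $\alpha+\beta$ identifies $\mathcal R_\omega$ with $\C^*$. For all but countably many $\omega$ in the interval, $f$ has no zeros or poles there, and is a quotient of functions of exponential type at $0$ and $\infty$. Hence $f=C(\alpha+\beta)^me^{c_1\alpha+c_2\beta}$ on $\mathcal R_\omega$. One integer $m$ serves for uncountably many $\omega$. We consider the meromorphic function
\[
\phi=\frac{f(-\alpha,\beta)}{f(\alpha,\beta)}\Bigl(\frac{\beta+\alpha}{\beta-\alpha}\Bigr)^m .
\]
The second derivative of $\log\phi$ with respect to $\alpha$ along the conics vanishes on uncountably many of them, and so identically. As $\phi(0,\beta)=1$, we have $\phi=e^{\gamma(\omega^2)\alpha}$ on all but countably many conics, now for complex $\omega$.

The divisor of $\phi$ therefore consists of components of conics, which $w_P$ and $w_S$ permute in the same way. Since $\phi\circ w_P=1/\phi$ and $\phi\circ w_S=\phi$, this divisor is zero. So $\phi$ is a zero-free entire quotient of functions of exponential type, and $\gamma$ is a constant. It is real by Lemma~\ref{l-basic}, and the behavior at the origin gives $m=0$. Increasing $H$ by $h$ multiplies $\Delta$ by $e^{(\alpha+\beta)h}$. Increasing $H$ or $\wt H$, we may thus assume that
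\[
\Delta_{-+}/\Delta_{++}=\wt\Delta_{-+}/\wt\Delta_{++} .
\]

We measure the height $r$ from $H$ and $\wt H$. Let $y$ be the solution that is traction free at the surface and equals $e_P(\alpha)+k_1e_P(-\alpha)+k_2e_S(-\beta)$ at $r=0$, and define $\wt y$ likewise. By Cramer's rule $k_1=-\Delta_{-+}/\Delta_{++}=\wt k_1$. So $[y,\wt y]=0$ at $r=0$ by \eqref{e-pair}, and this persists up to the greatest height $r_*$ to which the media agree.

After scaling, $y$ and $\wt y$ are the Laplace transforms of the responses to an incident \textit{P} pulse. If $r_*<\min(H,\wt H)$, multiplication by $e^{s\tau(r_*)}$ turns them into \textit{P} fronts above $r_*$, and Lemma~\ref{l-strip} gives a contradiction. Suppose finally that $r_*=\wt H<H$, and take $p=0$. At $r_*$, the solution $\wt\by$ has zero traction and a vertical displacement of exact order $e^{-s\tau(r_*)}$. The normal traction of $\by$ has the same exact order. Then $[y,\wt y]\ne0$, which is a contradiction. Hence $H=\wt H=r_*$.
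\end{proof}

\section{Discussion}

We proved that the Rayleigh modes of an admissible medium, guided and leaky, lie on one analytic curve and its complex conjugate, apart from an algebraic set. We then showed that this curve determines the density and both Lam\'e parameters up to a common factor. With exact data, higher modes and amplitudes therefore add nothing to a short piece of one non-algebraic dispersion curve. The argument relies on analytic continuation and gives no stability estimate, so it is consistent with the ambiguity observed when measured curves are inverted.

Three questions remain. We do not know whether an algebraic dispersion curve can fail to determine an admissible medium. Our proof of irreducibility uses the jump at $z=H$, and for continuous media Theorem~\ref{t-smooth} needs all resonances. Finally, that theorem uses a band of frequencies, so it does not settle the conjecture of \cite{dHI} in its fixed-frequency form.

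\begin{thebibliography}{99}

\bibitem{BHN} R. Beals, G. M. Henkin and N. N. Novikova, The inverse boundary problem for the Rayleigh system, \textit{J. Math. Phys.} 36 (1995).

\bibitem{Ch} E. M. Chirka, \textit{Complex Analytic Sets}, Kluwer, 1989.

\bibitem{dHGIR} M. V. de Hoop, J. Garnier, A. Iantchenko and J. Ricaud, Inverse problem for Love waves in a layered, elastic half-space, \textit{Inverse Problems} 40 (2024), 045013.

\bibitem{dHI2} M. V. de Hoop and A. Iantchenko, Inverse problem for the Rayleigh system with spectral data, arXiv:2112.03365.

\bibitem{dHI} M. V. de Hoop and A. Iantchenko, Analysis of wavenumber resonances for the Rayleigh system in a half space, arXiv:2209.09998.

\bibitem{dHIHZ} M. V. de Hoop, A. Iantchenko, R. D. van der Hilst and J. Zhai, Semiclassical inverse spectral problem for elastic Rayleigh waves in isotropic media, arXiv:1908.11698.

\bibitem{DDDZ} H. Diao, Y. Dong, U. Durdiev and W. Zhou, Fixed-frequency and finite-time uniqueness in three-dimensional isotropic elasticity, arXiv:2611.07642.

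\bibitem{DE} J. Dorman and M. Ewing, Numerical inversion of seismic surface wave dispersion data and crust-mantle structure in the New York--Pennsylvania area, \textit{J. Geophys. Res.} 67 (1962).

\bibitem{EG} A. Eremenko and A. Gabrielov, Analytic continuation of eigenvalues of a quartic oscillator, \textit{Comm. Math. Phys.} 287 (2009).

\bibitem{GK} M. L. Gerver and D. A. Kazhdan, Finding a velocity profile from a Love wave dispersion curve: problems of uniqueness, in \textit{Computational Seismology}, Consultants Bureau, 1972.

\bibitem{GB} F. Gilbert and G. E. Backus, Propagator matrices in elastic wave and vibration problems, \textit{Geophysics} 31 (1966).

\bibitem{Ka} B. Ya. Kazarnovskii, On the zeros of exponential sums, \textit{Soviet Math. Dokl.} 23 (1981).

\bibitem{K} E. Korotyaev, Inverse resonance scattering on the half line, \textit{Asymptot. Anal.} 37 (2004).

\bibitem{SS} P. Sacks and W. Symes, Recovery of the elastic parameters of a layered half-space, \textit{Geophys. J. R. Astr. Soc.} 88 (1987).

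\bibitem{SK} A. V. Shanin and K. S. Knyazeva, Transient phenomena in a three-layer waveguide and the analytical structure of the dispersion diagram, arXiv:1704.00265.

\bibitem{Si} B. Simon, A new approach to inverse spectral theory, I. Fundamental formalism, \textit{Ann. of Math.} 150 (1999).

\bibitem{So1} S. Sottile, Inverse resonance problem for Love seismic surface waves, arXiv:2212.01075.

\bibitem{So2} S. Sottile, Direct resonance problem for Rayleigh seismic surface waves, arXiv:2407.17580.

\bibitem{St} W. Stoll, The growth of the area of a transcendental analytic set, I, II, \textit{Math. Ann.} 156 (1964).

\bibitem{YL} A. E. Yagle and B. C. Levy, A layer-stripping solution of the inverse problem for a one-dimensional elastic medium, \textit{Geophysics} 50 (1985).

\bibitem{Z} M. Zworski, A remark on isopolar potentials, \textit{SIAM J. Math. Anal.} 32 (2001).

\end{thebibliography}

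\end{document}
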